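\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{kneser}{Kneser's theorem}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{A short proof of the Kemperman--Hamidoune\\ structure theorem for critical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kemperman's theorem describes the finite subsets $A,B$ of an abelian group for which $A+B$ is aperiodic and $|A+B|=|A|+|B|-1$. We give a short proof of Hamidoune's form of this result, the $(n-2)$-theorem, assuming only Kneser's theorem. The key observation is that if a Dyson transform loses some sums, then any coset of the new period that contains one lost sum contains more than half of them. All the lost sums therefore lie in one coset. Hamidoune's $2n/3$-theorem and his theorem on hyper-atoms follow as corollaries.
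\end{abstract}

\section{Introduction}

Throughout, $G$ is an abelian group, finite or infinite. The \emph{period} of $X\subseteq G$ is the subgroup $\pi(X)=\{g:X+g=X\}$, and $X$ is \emph{aperiodic} if $\pi(X)=\{0\}$. We call a pair $(A,B)$ of finite nonempty sets \emph{tight} if
\[
A+B\ \text{is aperiodic}\qquad\text{and}\qquad |A+B|=|A|+|B|-1 .
\]
A \emph{unique sum} of $(A,B)$ is an element with exactly one representation $a+b$, where $a\in A$ and $b\in B$. ``Progression'' means arithmetic progression.

When a subgroup $H$ is understood, $\bar X$ is the image of $X$ in $G/H$. We also regard elements of $G/H$ as subsets of $G$. The \emph{components} of $X$ are its nonempty intersections with $H$-cosets. A component is \emph{full} if it is a whole coset. We say that $H$ \emph{reduces} $(A,B)$ if $H$ is finite, nonzero and proper, and
\begin{itemize}
\item $A$ and $B$ each have exactly one non-full component, denoted $A_0$ and $B_0$;
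\item $(A_0,B_0)$ is tight;
\item $\bar A_0+\bar B_0$ is a unique sum of $(\bar A,\bar B)$, and $|\bar A+\bar B|=|\bar A|+|\bar B|-1$.
\end{itemize}

\begin{theorem}\label{main}
Let $(A,B)$ be tight, with $0\in A\cap B$ and $\gen{A\cup B}=G$. Put $C=G\setminus(A+B)$, and suppose that $|A|,|B|,|C|\ge2$.
\begin{itemize}
\item[(i)] If $H=\gen A\ne G$, then $H$ reduces $(A,B)$ and $\bar A=\{0\}$. The same holds with $A$ and $B$ interchanged.
\item[(ii)] If $H=\gen{C-C}\neq G$, then $H$ reduces $(A,B)$ and $\bar A+\bar B=G/H$.
\item[(iii)] Suppose that $\gen A=\gen B=\gen{C-C}=G$, and that $A,B$ are not progressions with a common difference. Then some $H$ reduces $(A,B)$ in such a way that $\bar A,\bar B$ are progressions with a common difference and with first terms $\bar A_0,\bar B_0$.
\end{itemize}
\end{theorem}

This contains the main theorem of \cite{Ham}.

\begin{corollary}[The $(n-2)$-theorem, {\cite[\S6]{Ham}}]\label{n2}
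Let $(S,T)$ be tight, with $0\in S\cap T$, $\gen{S\cup T}=G$, $2\le|S|\le|T|$ and $|S+T|\le|G|-2$. If $S$ is not a progression, then there is a subgroup $H$ that reduces $(S,T)$ and satisfies one of the following:
\begin{itemize}
\item[(i)] $\bar S=\{0\}$;
\item[(ii)] $\bar S+\bar T=G/H$, and $\bar S_0+\bar T_0$ is a unique sum of $(\bar S,\bar T)$;
\item[(iii)] $\bar S,\bar T$ are progressions with a common difference and with first terms $\bar S_0,\bar T_0$.
\end{itemize}
\end{corollary}

\begin{proof}
If $H=\gen T\ne G$, then $S$ has at least two components, and one is full by Theorem~\ref{main}(i). This gives $|S|>|H|\ge|T|$, which is false. So $\gen T=G$, and the three cases of Theorem~\ref{main} give the three alternatives.
\end{proof}

The statement in \cite{Ham} leaves implicit that $H$ is proper. We include this, since otherwise $H=G$ would always work. As $(A_0,B_0)$ is again tight, Theorem~\ref{main} can be iterated, which gives the recursive classification of tight pairs.

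\paragraph{Earlier proofs.}
Vosper \cite{Vos} treated groups of prime order, and Kemperman \cite{Kem} proved the classification in general. Grynkiewicz \cite{Gry} recast it in terms of quasi-periodic decompositions. Lev \cite{Lev} deduced from Kemperman's theorem a ``top-down'' form, in which the pair in $G/H$ is explicit, as it is above.

Hamidoune's proof \cite{Ham} (see also \cite{Ham2}) uses Kneser's theorem, the intersection theorem for atoms, the structure of $2$-atoms, hyper-atoms and Menger's theorem. It first handles the range $|S+T|\le(2|G|+2)/3$ by a long counting argument and then applies duality.

The simplest earlier proof of the top-down classification that we know is due to Boothby, DeVos and Montejano \cite{BDM}. It also assumes Kneser's theorem. It works with maximal critical trios and develops a purification procedure. It then needs stability lemmas for near sequences and fringed sequences, proved by successive minimal-counterexample arguments.

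\paragraph{What is new.}
Our contribution is the proof, which occupies Sections 2--4. It uses no atoms, trios, purification or stability theory for approximate progressions, and it has a single induction. Two points make this possible.
\begin{enumerate}
\item A majority argument (Lemma~\ref{key}) shows that a single Dyson transform that loses any sum already exhibits $A+B$ as a union of cosets together with part of one more coset.
\item Unique sums can be tracked through the induction (Proposition~\ref{dich}). As a result, applying that proposition once more, modulo a largest quasi-period, gives the top-down form directly. Kemperman's elementary pairs of types III and IV never have to be analysed.
\end{enumerate}

Several ingredients are borrowed, and all of these are proved below. Proposition~\ref{dich} without its assertions on unique sums is contained in \cite[Theorem 2.1]{Kem}. The idea in Lemma~\ref{key} of looking at both $A$ and $B$ in each of two cosets comes from DeVos's proof of Kneser's theorem \cite{DeV}. Lemma~\ref{half} is a standard consequence of Olson's bound \cite{Ols}, used in \cite{BDM,Ham,Lev}. The passage to the complement in Lemma~\ref{prog} is familiar from proofs of Vosper's theorem. Maximal subgroups are also used in \cite{Ham,Lev}.

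\paragraph{Tools.}
The only theorem we assume is the following. A short proof is in \cite{DeV}.

\begin{kneser}[\cite{Kne}]
If $X,Y\subseteq G$ are finite and nonempty and $L=\pi(X+Y)$, then
\[|X+Y|\ge|X+L|+|Y+L|-|L|.\]
\end{kneser}

In particular $|X+Y|\ge|X|+|Y|-1$ when $X+Y$ is aperiodic, and in all cases
\begin{equation}\label{K}
|X+Y|-|Y|\ge|X+L|-|L|.
\end{equation}
We also use two elementary facts.

\emph{Pigeonhole.} If $X,Y$ lie in cosets $x,y$ of a finite subgroup $H$, then each element of $x+y$ has at least $|X|+|Y|-|H|$ representations in $X+Y$.

\emph{Runs.} Let $d\ne0$. After the full $\gen d$-cosets are removed from a finite set $X$, the rest splits into maximal progressions of difference $d$, called \emph{runs}. The number of runs is $|X+\{0,d\}|-|X|$.

\section{The structure of the sumset}

A nonzero subgroup $H$ is a \emph{quasi-period} of a finite set $D$, with \emph{exceptional coset} $z\in G/H$, if $D\setminus z$ is a nonempty union of $H$-cosets. Such an $H$ is finite and proper. If $D$ is aperiodic, then $\emptyset\ne D\cap z\ne z$.

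\begin{lemma}\label{key}
Let $(A,B)$ be tight. Put $U=A\cup B$, $I=A\cap B$ and $P=U+I\subseteq A+B$. Suppose that $\emptyset\neq P\ne A+B$. Then $H=\pi(P)$ is nonzero, and $Q=(A+B)\setminus P$ lies in a single $H$-coset. Moreover, $(U,I)$ has no unique sum.
\end{lemma}

\begin{proof}
Let $x$ be an $H$-coset meeting $U$, and $y$ an $H$-coset meeting $I$. By Kneser's theorem,
\[
|P|\ge\bigl(|U|+|H|-|U\cap x|\bigr)+\bigl(|I|+|H|-|I\cap y|\bigr)-|H|.
\]
Since $|U|+|I|=|A|+|B|=|P|+|Q|+1$, this says that
\[
|U\cap x|+|I\cap y|\ge|H|+|Q|+1 .
\]
By pigeonhole, $(U,I)$ has no unique sum. Also
\begin{equation}\label{big}
|U\cap x|>|Q|\qquad\text{for every $H$-coset $x$ meeting $U$,}
\end{equation}
so $|H|\ge2$.

Now take any $a+b\in Q$, with $a\in A$ and $b\in B$. Put $x=a+H$, $y=b+H$ and $R=(A+B)\cap(x+y)$. As $P$ is a union of $H$-cosets, $R\subseteq Q$. Since $a+(B\cap y)\subseteq R$, inequality \eqref{big} gives $|B\cap y|\le|Q|<|U\cap y|$. So there is some $a'\in A\cap y$. Then $R$ contains both $(A\cap x)+b$ and $a'+(B\cap x)$, and hence
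\[
2|R|\ge|A\cap x|+|B\cap x|\ge|U\cap x|>|Q|.
\]
Thus every $H$-coset that meets $Q$ contains more than half of $Q$. There can be only one such coset.
\end{proof}

\begin{proposition}\label{dich}
Let $(A,B)$ be tight, with $|A|,|B|\ge2$, and put $D=A+B$. Then one of the following holds:
\begin{itemize}
\item[(a)] $D$ has a quasi-period whose exceptional coset contains every unique sum of $(A,B)$;
\item[(b)] $D$ is a progression, and every unique sum of $(A,B)$ is one of its two end terms.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $|B|$. For $e\in A-B$, consider the Dyson transform
\[
A_e=A\cup(B+e),\qquad B_e=(A-e)\cap B\neq\emptyset .
\]
We have $|A_e|+|B_e|=|A|+|B|$. Send $(a,b)\in A_e\times B_e$ to itself if $a\in A$, and to $(b+e,a-e)\in A\times(B\setminus B_e)$ otherwise. This map is injective and preserves sums. So no element has more representations in $A_e+B_e$ than in $A+B$.

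If $A_e+B_e\ne D$ for some $e$, then Lemma~\ref{key}, applied to $(A,B+e)$, gives (a). So assume that $A_e+B_e=D$ for all $e\in A-B$. Each $(A_e,B_e)$ is then tight, and every unique sum of $(A,B)$ is a unique sum of $(A_e,B_e)$. If $2\le|B_e|<|B|$ for some $e$, we are done by induction. We may therefore assume that each $B_e$ is either $B$ or a singleton.

Let $E=\{e:B+e\subseteq A\}$, so that $E+B\subseteq A$. If $b\in B$ and $a\in A\setminus(E+b)$, then $B_{a-b}=\{b\}$, so $D=A_{a-b}+b$. Since $|D|=|A|+|B|-1$, for such $a,b$ we obtain
\begin{equation}\label{cross}
D=(A+b)\cup(a+B),\qquad (A+b)\cap(a+B)=\{a+b\}.
\end{equation}

\emph{Case 1: there is some $a\in A\setminus(E+B)$.} By \eqref{cross},
\[
D\setminus(a+B)=(A\setminus\{a\})+b\qquad\text{for every }b\in B .
\]
This nonempty set is therefore a union of cosets of $H=\gen{B-B}$, and each of its elements has $|B|\ge 2$ representations. As $a+B$ lies in one $H$-coset, (a) holds.

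\emph{Case 2: $A=E+B$.} We first show that $|B|=2$. The set $A$ is aperiodic because $D$ is, so $|A|\ge|E|+|B|-1$ by Kneser's theorem. Hence, for each $b\in B$, there are at least $|B|-1$ elements $a\in A\setminus(E+b)$. By \eqref{cross}, all of them satisfy
\[
a+(B\setminus\{b\})=D\setminus(A+b).
\]
So the period of $B\setminus\{b\}$ has at least $|B|-1$ elements. Thus $B\setminus\{b\}$ is a coset of a subgroup, for every $b\in B$.

Fix $b\in B$ and $a\in A\setminus(E+b)$. Write $a=e+b'$, with $e\in E$ and $b'\in B\setminus\{b\}$. By \eqref{cross}, $a+b'\notin A+b$. That is, $e+2b'-b\notin A$, and so $2b'-b\notin B$. If $B$ had a third element $b''$, the coset $B\setminus\{b''\}$ would contain $b$ and $b'$, hence also $2b'-b$. So $B=\{b,b+d\}$, where $d=b'-b$.

Now $|A+\{0,d\}|=|A|+1$, so $A$ has exactly one run $R$. If $A=R$, then (b) holds. Otherwise $(A\setminus R)+B$ is a nonempty union of $\gen d$-cosets, and each of its elements has two representations. As $R+B$ lies in one $\gen d$-coset, (a) holds.
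\end{proof}

\section{From the sumset to the summands}

\begin{lemma}\label{lift}
Let $(A,B)$ be tight, and let $H$ be a quasi-period of $D=A+B$ with exceptional coset $z$. If $z=x+y$ is a unique sum of $(\bar A,\bar B)$, with $x\in\bar A$ and $y\in \bar B$, then $H$ reduces $(A,B)$, with $A_0=A\cap x$ and $B_0=B\cap y$.
\end{lemma}

\begin{proof}
By uniqueness, $A_0+B_0=D\cap z$ and $(A\setminus x)+B\subseteq D\setminus z$. So $A_0$ and $B_0$ are not full, and the set $A'=A_0\cup((A\setminus x)+H)\supseteq A$ satisfies $A'+B=D$. Kneser's theorem gives $|A'|\le|D|-|B|+1=|A|$. Hence all components of $A$ other than $A_0$ are full, and likewise for $B$. The equation $|D|=|A|+|B|-1$ now reads
\[
|A_0+B_0|-(|A_0|+|B_0|-1)=|H|\,\bigl(|\bar A|+|\bar B|-1-|\bar D|\bigr).
\]
Any element of $\pi(A_0+B_0)$ lies in $H$ and therefore in $\pi(D)$. So $A_0+B_0$ is aperiodic, and the left side is nonnegative by Kneser's theorem. It is also less than $|H|$, so both sides vanish.
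\end{proof}

\begin{lemma}\label{half}
Let $X,Y$ be finite and nonempty, with $|X+Y|<|X|+|Y|$, and let $H=\gen{X-X}$. Then $X+Y'$ is a full $H$-coset for all but at most one component $Y'$ of $Y$.
\end{lemma}

\begin{proof}
The sets $X+Y'$ partition $X+Y$, and $|X+Y'|\ge|Y'|$. If $X+Y'$ is not full, its period $L$ is a proper subgroup of $H$. Then $X$ meets at least two $L$-cosets, and \eqref{K} gives $|X+Y'|-|Y'|\ge|X+L|/2\ge|X|/2$. Two such components would give $|X+Y|\ge|X|+|Y|$.
\end{proof}

\begin{lemma}\label{prog}
Let $(A,B)$ be tight in $G=\gen d$, with $|A|,|B|\ge2$. Suppose that $D=A+B$ is a progression with difference $d$ and first term $z$. If $|G\setminus D|\ge2$, or if $z$ is a unique sum, then $A$ and $B$ are progressions with difference $d$ whose first terms add up to $z$.
\end{lemma}

\begin{proof}
We may assume that $G$ is finite. Indeed, if $G=\mathbb Z$ and $d=1$, translate so that $\min A=\min B=0$. Then $A,B\subseteq D=\{0,\dots,|D|-1\}$, and we can work modulo $|D|+2$.

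Under the first hypothesis put $W=G\setminus D$ and $\varepsilon=0$. Under the second put $W=(G\setminus D)\cup\{z\}$ and $\varepsilon=1$. Since $D\ne G$, in both cases $W$ is a progression with difference $d$ and $|W|=|G|-|D|+\varepsilon\ge2$. The set $W-A$ contains exactly $\varepsilon$ elements of $B$. So $A-W\neq G$, and
\[
|A-W|=|W-A|\le|G|-|B|+\varepsilon=|A|+|W|-1 .
\]
Up to translation, $A-W$ is obtained from $A$ by adding $\{0,d\}$ exactly $|W|-1$ times. Each addition increases the size, so the first increases it by exactly one. Thus $A$ is a single run, and by symmetry so is $B$. The sum of their first terms is the first term of $D$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put $D=A+B$.

\medskip\noindent
(i) Here $H=\gen{A-A}\ne\{0\}$, and $B$ has at least two components. By Lemma~\ref{half}, $H$ is a quasi-period of $D$. Since $\bar A=\{0\}$, every element of $\bar D$ is a unique sum of $(\bar A,\bar B)$. Lemma~\ref{lift} applies.

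\medskip\noindent
(ii) Here $H\neq\{0\}$. Let $z$ be the $H$-coset containing $C$. Then $D\setminus z=G\setminus z$, so $H$ is a quasi-period of $D$, the group $G$ is finite, and $\bar D=G/H$. The set $C-B$ is disjoint from $A$, so
\[
|C-B|\le|G|-|A|=|C|+|B|-1 .
\]
Whenever $z=x+y$ with $x\in\bar A$ and $y\in\bar B$, the set $C-(B\cap y)$ lies in $x\setminus A$, so it is not a full coset. By Lemma~\ref{half}, applied to $(C,-B)$, there is at most one such $y$. So $z$ is a unique sum of $(\bar A,\bar B)$, and Lemma~\ref{lift} applies.

\medskip\noindent
(iii) Note that $D$ lies in no coset of a proper subgroup, since $0\in A\subseteq D$ and $\gen A=G$. If $D$ were a progression, its difference would generate $G$, and Lemma~\ref{prog} would make $A,B$ progressions with a common difference. So, by Proposition~\ref{dich}, $D$ has a quasi-period. Choose one, $H$, of largest order, with exceptional coset $z$. Then
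\begin{equation}\label{max}
\text{$\bar D$ has no quasi-period whose exceptional coset contains $z$,}
\end{equation}
because the preimage in $G$ of such a subgroup would be a larger quasi-period of $D$.

Since $\gen{C-C}=G$, we have $C\not\subseteq z$, and so $\bar D\ne G/H$. Hence $\pi(\bar D)$ is a proper subgroup of $G/H$, and $\bar D$ consists of at least two of its cosets. By \eqref{max}, $\bar D$ is aperiodic. Kneser's theorem gives $|\bar A|+|\bar B|\le|\bar D|+1$.

Since $z\not\subseteq D$, each representation $z=x+y$ in $\bar A+\bar B$ has $|A\cap x|+|B\cap y|\le|H|$, by pigeonhole. Two representations would give
\[
|A|+|B|\le(|\bar A|+|\bar B|-2)|H|\le(|\bar D|-1)|H|<|D|,
\]
which is false. So $z$ is a unique sum of $(\bar A,\bar B)$, and $H$ reduces $(A,B)$ by Lemma~\ref{lift}.

In particular $(\bar A,\bar B)$ is tight. Also $|\bar A|,|\bar B|\ge2$, as $A$ and $B$ contain $0$ and generate $G$. Apply Proposition~\ref{dich} to $(\bar A,\bar B)$. Since $z$ is a unique sum, \eqref{max} rules out (a). So $\bar D$ is a progression with $z$ as an end term, which we may take to be the first. Its difference generates $G/H$. By Lemma~\ref{prog}, $\bar A$ and $\bar B$ are progressions with this difference whose first terms add up to $z$. By uniqueness, these first terms are $\bar A_0$ and $\bar B_0$. \qed

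\section{Hyper-atoms}

The proof of the main theorem is complete. We now show that the other structure theorems of \cite{Ham}, which are steps of the proof there, follow from it.

Let $S\neq G$ be a finite generating set with $0\in S$. Let $\kappa(S)$ be the minimum of $|S+X|-|X|$ over finite nonempty $X$ with $S+X\ne G$. By \eqref{K}, this minimum is attained by a finite subgroup. A maximal subgroup attaining it is a \emph{hyper-atom} of $S$.

\begin{proposition}\label{hyper}
In Theorem~\ref{main}(iii), $H$ is the unique hyper-atom of $A$, and also of $B$.
\end{proposition}

\begin{proof}
Translating $A$ does not affect the minimization. So assume that $A_0\subseteq H$ and that the other components of $A$ are $d+H,\dots,ud+H$, where $u\ge1$ and $d+H$ generates $G/H$. We have $A+H\ne G$, because $|\bar A|<|\bar A+\bar B|$.

Let $L$ be a finite subgroup with $A+L\ne G$, and put $M=H+L$. The set $A+L$ contains $d+M,\dots,ud+M$, so these cosets do not cover $G$. As $d+M$ generates $G/M$, they are distinct from each other and from $M\supseteq A_0+L$. Hence
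\[
|A+L|-|L|\ge u|M|\ge u|H|=|A+H|-|H| ,
\]
and equality throughout forces $L\subseteq H$. The same argument applies to $B$.
\end{proof}

\begin{corollary}[The $2n/3$-theorem, {\cite[\S5]{Ham}}]
Let $(S,T)$ be tight, with $0\in S\cap T$, $\gen S=G$, $|S|\le|T|$ and $|S+T|\le(2|G|+2)/3$. Suppose that $S$ is not a progression, and let $H$ be a hyper-atom of $S$. Then $H$ reduces $(S,T)$, and alternative (iii) of Corollary~\ref{n2} holds.
\end{corollary}

\begin{proof}
Put $C=G\setminus(S+T)$. Since $|S|\ge3$, the hypotheses give $5\le|S+T|\le2|C|+2$, so $|C|\ge2$. As in Corollary~\ref{n2}, $\gen T=G$. Suppose that $K=\gen{C-C}\ne G$. Then $K$ reduces $(S,T)$. Each of $S,T$ meets at least two $K$-cosets, so $S+T$ meets at least three. As $|C|<|K|$, we get $|S+T|\ge2|K|+1\ge2|C|+3$, a contradiction. So Theorem~\ref{main}(iii) and Proposition~\ref{hyper} apply.
\end{proof}

A finite set $S\subseteq G$ is a \emph{Vosper subset} if $|S+X|\ge\min(|G|-1,|S|+|X|)$ for all finite $X$ with $|X|\ge2$.

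\begin{corollary}[{\cite[\S3]{Ham}}]
Let $S$ be a finite generating set with $0\in S$ and $2\le|S|\le(|G|+1)/2$, and let $H$ be a hyper-atom of $S$. Then $\bar S$ is a progression or a Vosper subset of $G/H$. In particular, $H\ne\{0\}$ if $S$ is neither a progression nor a Vosper subset.
\end{corollary}

\begin{proof}
Put $q=|G/H|$. From $(|\bar S|-1)|H|=\kappa(S)\le|S|-1<|G|/2$ we get $|\bar S|-1<q/2$. Suppose that the conclusion fails. Then $\bar S$ is not a progression, and some finite $X\subseteq G/H$ with $0\in X$ and $|X|\ge2$ satisfies $|\bar S+X|\le\min(q-2,|\bar S|+|X|-1)$.

There is a finite nonzero proper subgroup $L$ of $G/H$ with $|\bar S+L|-|L|\le|\bar S|-1$. Indeed, if $\bar S+X$ is periodic, take its period and use \eqref{K}. Otherwise $(\bar S,X)$ is tight, and we take a reducing subgroup given by Theorem~\ref{main}.

As $|L|\le q/2$, we have $\bar S+L\ne G/H$. So the preimage $K\supsetneq H$ of $L$ satisfies $S+K\ne G$ and $|S+K|-|K|\le\kappa(S)$. This contradicts the maximality of $H$.
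\end{proof}

The exclusion of progressions in the last assertion is omitted in \cite{Ham}, but it is needed: the hyper-atom of $\{0,1\}\subset\mathbb Z/7\mathbb Z$ is $\{0\}$.

\end{document}
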